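# The symmetrized Andô inequality fails with every constant: sharp bounds for polynomials of non-commuting contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial $p$ in $d$ variables can be applied to non-commuting operators by averaging each monomial over all orderings of its factors. In 2010 McCarthy and Timoney asked whether, for Hilbert space contractions, the norm of the resulting operator is at most a constant times the supremum of $|p|$ on the polydisc. We prove that the answer is negative for every $d\ge2$, and we find how the best constant grows with the degree $n$. For two contractions its order is exactly $\sqrt n$. For homogeneous polynomials in $d$ contractions its order is exactly $(n/\log n)^{(d-1)/2}$. The same authors asked how much the polydisc must be enlarged to restore the inequality with constant one. We determine this radius up to a factor of order $\sqrt{\log d}$, and show that it is smaller than the reciprocal of the Bohr radius for $d=2$ and for all large $d$.

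**Contents.** 1. Introduction. 2. From one contraction to a non-commuting tuple. 3. Applications to the radius problem. 4. Counterexamples. 5. Interpretation of the logarithm. 6. Summary. A. Proofs of the two lemmas.

## 1 Introduction

A Hilbert space contraction $T$ satisfies *von Neumann's inequality* $\|p(T)\|\le\|p\|_\infty$ for every polynomial $p$ [16]. Andô [2] proved the same inequality, over the bidisc, for two *commuting* contractions.

If $T_1,\dots,T_d$ do not commute, an ordering must be chosen before $p(T)$ has a meaning. The canonical choice treats all orderings equally. For a word $x=(x_1,\dots,x_m)$ in the letters $1,\dots,d$, put $T_x:=T_{x_m}\cdots T_{x_1}$. The *content* of $x$ is the multi-index $\alpha$ counting the occurrences of each letter. Let $T^{[\alpha]}$ be the average of $T_x$ over all words of content $\alpha$, and set
$$
p_{\rm sym}(T):=\sum_\alpha c_\alpha T^{[\alpha]}\qquad\text{for}\qquad p(z)=\sum_\alpha c_\alpha z^\alpha .
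$$

This work concerns the two questions posed by McCarthy and Timoney in [13, Section 5]. In both, $T$ ranges over all $d$-tuples of contractions and $p$ over all polynomials.

* **Question 1.** What is the smallest $R_d$ such that $\|p_{\rm sym}(T)\|\le\sup\{|p(z)|:\max_j|z_j|\le R_d\}$?
* **Question 2.** Is there a constant $M$, depending only on $d$, such that $\|p_{\rm sym}(T)\|\le M\|p\|_\infty$?

Trivially $R_d\le1/K_d$, where $K_d$ is the *Bohr radius* of the polydisc. It is left open in [13], even for $d=2$, whether this inequality is strict.

Let $M_d(n)$ be the best constant in Question 2 for polynomials of degree at most $n$. Let $H_d(n)$ be the best constant for homogeneous polynomials of degree $n$. We settle Question 2 by proving (Theorem 2.4)
$$
M_2(n)\asymp\sqrt n,\qquad H_d(n)\asymp\Big(\frac{n}{\log n}\Big)^{\frac{d-1}2},\qquad H_d(n)\le M_d(n)\lesssim n^{\frac{d-1}2}.
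$$
For Question 1 we obtain a partial answer (Theorems 3.1 and 3.2):
$$
R_2\le1+\sqrt2<\frac1{K_2},\qquad c\,\frac{\sqrt d}{\log d}\le R_d\le\Big(\frac1{\sqrt2}+o(1)\Big)\frac1{K_d}.
$$

**Comparison with existing literature.** McCarthy and Timoney exhibit a pair of contractions and a polynomial with $\|p_{\rm sym}(T)\|=\frac65\|p\|_\infty$. Using methods of [12], they prove a degree-independent bound under the stronger hypothesis that $\|\sum_j\zeta_jT_j\|\le1$ whenever all $|\zeta_j|\le1$. For polynomials of the form $p_1(z_1)+p_2(z_2)$, Drury found the best constant to be $\sqrt2$ (see [13, Section 2]). For general polynomials we know of no earlier upper bounds better than $M_d(n)\lesssim n^{d/2}$ and $H_d(n)\lesssim n^{(d-1)/2}$, which follow by summing the moduli of the coefficients.

Commuting tuples provide lower bounds when $d\ge3$. Varopoulos [15] showed that the constant exceeds one. The recent preprint [17] shows that it is unbounded, which already answers Question 2 negatively for $d\ge3$. However, commuting tuples give nothing for $d=2$, and they never give more than a power of $\log n$ (see Hartz [9]). They also yield $R_d\ge c(d/\log d)^{1/4}$, by a result of Knese [10] based on Dixon's construction [6].

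Several of our tools have precedents. For selfadjoint operators, symmetrized products form the polynomial part of the Weyl calculus [1]. Drago, Mazzucchi and Moretti [7] recover them by Fourier inversion from long products of non-commuting factors, the function depending only on averages along the product. Formulas (2.1) and (2.4) apply this technique to words in contractions. The square-root factorization in Proposition 2.1 is Landau's [11], and the iteration in Lemma 2.3 is modelled on Nash's [14]. The combination of the Grothendieck and Bohnenblust–Hille inequalities in Theorem 3.2 comes from [6]. Random tensors were used for related purposes in [15, 4].

**Structure of the work.** Section 2 proves the upper bounds, first for arbitrary polynomials and then in the harder homogeneous case, and states the main result. Section 3 treats Question 1. Section 4 constructs the tuples that give all the lower bounds. Section 5 comments on the logarithm, and Section 6 lists what remains open. Two technical lemmas are proved in the appendix.

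**General conventions and notation.** Throughout, $d\ge2$ and $D:=d-1$. Hilbert spaces are complex, inner products are antilinear in the first entry, and $\phi,\psi$ denote unit vectors. The norm $\|p\|_\infty$ is the supremum of $|p|$ on the closed unit polydisc. We write $d\theta$ for normalized Haar measure on $(\mathbb R/2\pi\mathbb Z)^d$, and $dv$ for normalized Lebesgue measure on
$$\Delta:=\{v\in[0,1]^d:\ v_1+\dots+v_d=1\}.$$
We put $(a)_m:=a(a+1)\cdots(a+m-1)$. Constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $d$, except in the statements and proofs concerning $R_d$ and in Section 4.3.

## 2 From one contraction to a non-commuting tuple

### 2.1 Arbitrary polynomials

We study $T$ through the family of single contractions
$$S=S(v,\theta):=\sum_{j=1}^dv_je^{-i\theta_j}T_j,\qquad v\in\Delta .$$
Expanding a power and grouping the words by content gives
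$$
S^m=\sum_{|\alpha|=m}w_v(\alpha)\,e^{-i\alpha\cdot\theta}\,T^{[\alpha]},\qquad w_v(\alpha):=\frac{|\alpha|!}{\alpha!}v^\alpha .\tag{2.1}
$$
Here $\|T^{[\alpha]}\|\le1$ and $\sum_{|\alpha|=m}w_v(\alpha)=1$. Dirichlet's integral $\int v^\alpha dv=\alpha!/(d)_{|\alpha|}$ yields, for $|\alpha|=|\beta|=m$,
$$
\int w_v(\alpha)\,dv=\frac{m!}{(d)_m},\qquad
\int w_v(\alpha)w_v(\beta)\,dv=\frac{m!^2}{(d)_{2m}}\prod_{j=1}^d\binom{\alpha_j+\beta_j}{\alpha_j}.\tag{2.2}
$$
The Taylor coefficients of $(1-z)^{-d}$ are $(d)_m/m!$. Consequently
$$
\int(I-rS)^{-d}\,dv=\sum_\alpha r^{|\alpha|}e^{-i\alpha\cdot\theta}T^{[\alpha]},\qquad0\le r<1.\tag{2.3}
$$

**Proposition 2.1.** *For every $n\ge1$,*
$$M_d(n)\le\sum_{m=0}^n\frac{(d/2)_m^2}{m!\,\big((d+1)/2\big)_m}\lesssim n^{D/2}.$$

*Proof.* Let $G(z):=\sum_{m\le n}g_mz^m$ with $g_m:=(d/2)_m/m!$. Then $G^2$ agrees with $(1-z)^{-d}$ up to order $n$. If $\deg p\le n$, (2.1) and (2.2) therefore give
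$$
p_{\rm sym}(T)=\iint p(e^{i\theta})\,G(S)^2\,d\theta\,dv .\tag{2.4}
$$
Hence
$$|\langle\psi,p_{\rm sym}(T)\phi\rangle|\le\|p\|_\infty\Big(\iint\|G(S)^*\psi\|^2\Big)^{1/2}\Big(\iint\|G(S)\phi\|^2\Big)^{1/2}.$$
By Plancherel's theorem, each double integral is at most $\sum_{m\le n}g_m^2\sum_{|\alpha|=m}\int w_v(\alpha)^2dv$.

Expanding $(1-4z)^{-d/2}$ shows that $\sum_{|\alpha|=m}\prod_j\binom{2\alpha_j}{\alpha_j}=4^mg_m$. Moreover $(d)_{2m}=4^m(d/2)_m((d+1)/2)_m$. By (2.2), the inner sum thus equals $m!/((d+1)/2)_m$. This proves the first inequality. The $m$-th term is $O((m+1)^{(d-3)/2})$, which gives the second. $\square$

### 2.2 Two estimates for homogeneous polynomials

The previous proof takes absolute values separately for each $v$. To gain a logarithm we need the orthogonality between different values of $v$, which the next lemma provides.

**Lemma 2.2.** *Let $p=\sum c_\alpha z^\alpha$ be homogeneous of degree $n\ge1$. Put*
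$$\lambda(\alpha):=\int w_v(\alpha)^2dv,\qquad q_v(\theta):=\sum_{|\alpha|=n}\frac{c_\alpha w_v(\alpha)}{\lambda(\alpha)}e^{i\alpha\cdot\theta}.$$
*Then:*

**(a)** $p_{\rm sym}(T)=\iint q_v(\theta)\,S^n\,d\theta\,dv$.

**(b)** $\int|q_v(\theta)|^2dv\lesssim n^{3D/2}\|p\|_\infty^2$ *for every $\theta$.*

*Proof.* See Appendix A. $\square$

The second ingredient is a maximal estimate. For $\eta\in(0,1]^D$ define
$$B_\eta:=\{v\in\Delta:\ v_d\ge1/d,\ \ \eta_j/2<v_j\le\eta_j\ \text{ for }j<d\}.$$

**Lemma 2.3.** *The following bounds hold uniformly in $T$, $\phi$ and $\eta$.*

**(a)** *For $v\in B_\eta$ and $m\ge1$,*
$$\int\|S^m\phi\|^2d\theta\lesssim\prod_{j<d}(m\eta_j)^{-1/2}.$$
*The same holds with $S^*$ in place of $S$.*

**(b)** *If $m\ge m_0$ are integers and $m_0\eta_j\ge1$ for all $j<d$, then*
$$\int\sup_{v\in B_\eta}\|S(v,\theta)^m\phi\|^2\,d\theta\lesssim\Big(\log\frac{2m}{m_0}\Big)^{-D}.$$

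*Proof.* See Appendix A. $\square$

### 2.3 Main result

**Theorem 2.4.** *For $d\ge2$ and $n\ge2$:*

**(a)** $M_2(n)\asymp\sqrt n$.

**(b)** $H_d(n)\asymp(n/\log n)^{(d-1)/2}$.

**(c)** $(n/\log n)^{(d-1)/2}\lesssim M_d(n)\lesssim n^{(d-1)/2}$.

*In particular, Question 2 has a negative answer for every $d\ge2$.*

*Proof.* The upper bounds in (a) and (c) are Proposition 2.1. The lower bounds are proved in Examples 4.1 and 4.2. It remains to prove the upper bound in (b). We may assume that $n$ is large and $\|p\|_\infty=1$.

By Lemma 2.2(a), it suffices to bound $\iint|q_v(\theta)|\,|\langle\psi,S^n\phi\rangle|\,d\theta\,dv$. The simplex is covered by the $d$ sets $\{v_i\ge1/d\}$, and after relabelling we need only consider $i=d$. Up to a null set, this region is the union of the $B_\eta$ with all $\eta_j\in\{1,\frac12,\frac14,\dots\}$. Let $I_\eta$ be the contribution of $B_\eta$. Put $m:=\lfloor n/2\rfloor$ and
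$$A_\eta:=\int\sup_{v\in B_\eta}\|S^m\phi\|^2d\theta .$$

We apply Cauchy–Schwarz in $v$, then Lemma 2.2(b), then Cauchy–Schwarz in $\theta$:
$$
\begin{aligned}
I_\eta&\lesssim n^{3D/4}\int\Big(\int_{B_\eta}\|S^m\phi\|^2\,\|(S^*)^{n-m}\psi\|^2dv\Big)^{1/2}d\theta\\
&\le n^{3D/4}A_\eta^{1/2}\Big(\int_{B_\eta}\int\|(S^*)^{n-m}\psi\|^2\,d\theta\,dv\Big)^{1/2}.
\end{aligned}
$$
The measure of $B_\eta$ is $O(\prod_j\eta_j)$, so Lemma 2.3(a) gives
$$I_\eta\lesssim n^{D/2}A_\eta^{1/2}\prod_{j<d}\eta_j^{1/4}.$$

If all $\eta_j\ge n^{-1/2}$, then Lemma 2.3(b) with $m_0=\lceil\sqrt n\rceil$ gives $A_\eta\lesssim(\log n)^{-D}$. For the remaining $\eta$ we use $A_\eta\le1$; the sum of $\prod_j\eta_j^{1/4}$ over these $\eta$ is $O(n^{-1/8})$. Altogether,
$$\sum_\eta I_\eta\lesssim n^{D/2}\big((\log n)^{-D/2}+n^{-1/8}\big)\lesssim(n/\log n)^{D/2}.\qquad\square$$

**Remark 2.5.**

**(1)** The tuples in Examples 4.1 and 4.2 consist of unitaries. Their direct sum over $n$ is a single tuple of unitaries for which $p\mapsto p_{\rm sym}(T)$ is unbounded.

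**(2)** By (a) and (b), homogeneous polynomials are not extremal on the bidisc. They fall short by a factor of order $\sqrt{\log n}$. $\blacksquare$

## 3 Applications to the radius problem

Rescaling shows that $R_d\le1/r$ if and only if $\|p_{\rm sym}(rT)\|\le\|p\|_\infty$ for all $p$ and $T$. Testing on homogeneous polynomials gives
$$R_d\ge H_d(k)^{1/k},\qquad k\ge1.\tag{3.1}$$
Recall that $K_d$ is the largest $r$ such that $\sum|c_\alpha|r^{|\alpha|}\le\|p\|_\infty$ for all $p$. Bohr's theorem gives $K_d\le K_1=1/3$.

### 3.1 The bidisc

**Theorem 3.1.** $R_2\le1+\sqrt2$. *In particular $R_2<1/K_2$.*

*Proof.* Let $r:=\sqrt2-1$. The map $z\mapsto(1-rz)^{-1}$ sends the closed unit disc onto the disc of centre $a:=(1+\sqrt2)/2$ and radius $1/2$. On the boundary of the latter,
$$\operatorname{Re}\big(a+\tfrac12e^{it}\big)^2=a^2+a\cos t+\tfrac14(2\cos^2t-1).$$
This is increasing in $\cos t$, because $a>1$. Its minimum is therefore $(a-\frac12)^2=\frac12$.

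Hence $2(1-rz)^{-2}-1$ has non-negative real part on the unit disc. Passing to a unitary dilation of $S$, we conclude that
$$\mathcal K(\theta):=\int\big(2\operatorname{Re}(I-rS)^{-2}-I\big)\,dv\ \ge\ 0 .$$
By (2.3), $\int p(e^{i\theta})\mathcal K(\theta)\,d\theta=p_{\rm sym}(rT)$ for every $p$. Thus $f\mapsto\int f\mathcal K\,d\theta$ is a unital positive map on $C(\mathbb T^2)$. Such a map is contractive, which proves the claim. $\square$

### 3.2 Many variables

We use two results of Bayart, Pellegrino and Seoane-Sepúlveda [3]. The first is $K_d\sim\sqrt{(\log d)/d}$. The second is the subexponential Bohnenblust–Hille inequality: for every $\kappa>1$ there is $C_\kappa$ such that
$$\Big(\sum_\beta|b_\beta|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C_\kappa\kappa^m\Big\|\sum_\beta b_\beta z^\beta\Big\|_\infty\tag{3.2}$$
for all homogeneous polynomials of degree $m\ge1$, in any number of variables.

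**Theorem 3.2.** *There is an absolute constant $c>0$ such that*
$$c\,\frac{\sqrt d}{\log d}\le R_d\le(1+o(1))\sqrt{\frac d{2\log d}}\qquad(d\to\infty).$$
*In particular $\limsup_{d\to\infty}K_dR_d\le1/\sqrt2$.*

*Proof.* The lower bound is proved in Example 4.3. For the upper bound, let $p$ be homogeneous of degree $k=m+1\ge2$.

Splitting off the leftmost factor gives $T^{[\alpha]}=\sum_j(\alpha_j/k)\,T_jT^{[\alpha-e_j]}$. Therefore
$$\langle\psi,p_{\rm sym}(T)\phi\rangle=\sum_j\sum_{|\beta|=m}a_{j\beta}\langle T_j^*\psi,T^{[\beta]}\phi\rangle,\qquad a_{j\beta}:=\frac{\beta_j+1}k\,c_{\beta+e_j}.$$
By Grothendieck's inequality, the modulus of this sum is at most
$$C\sup_{|h_j|\le1}\sum_\beta\Big|\sum_ja_{j\beta}h_j\Big|.$$
The numbers $\sum_ja_{j\beta}h_j$ are the coefficients of $k^{-1}\sum_jh_j\partial_jp$. Cauchy's estimate for $s\mapsto p(z+sh)$ on $|s|=1/k$ shows that this polynomial has norm at most $e\|p\|_\infty$. It has at most $(e(1+d/m))^m$ monomials. Hölder's inequality and (3.2) now give
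$$H_d(m+1)\le C_\kappa'\,\kappa^m\big(e(1+d/m)\big)^{(m-1)/2}.$$

Fix $\lambda\in(0,1)$ and $\kappa>1$ with $\rho:=\kappa\lambda<1$. Put $L:=\log d$ and $r:=\lambda\sqrt{2L/d}$. Then
$$r^{m+1}H_d(m+1)\le C_\kappa''\,\rho^m\,\frac Ld\Big(2eL\Big(\frac1m+\frac1d\Big)\Big)^{(m-1)/2}.$$
We distinguish two ranges.

* If $m\le\sqrt d$, then $(1+m/d)^{m/2}\le\sqrt e$, and $(2e\rho L/m)^{m/2}\le e^{\rho L}=d^\rho$. The right-hand side is $O(\sqrt m\,\rho^{m/2}Ld^{\rho-1})$.
* If $m>\sqrt d$ and $d$ is large, then $2eL(1/m+1/d)\le1$. The right-hand side is $O(\rho^mL/d)$.

Since $H_d(1)=1$, it follows that $\sum_{k\ge1}r^kH_d(k)\le1/2$ for large $d$.

Now let $p$ be arbitrary with $\|p\|_\infty\le1$. By F. Wiener's coefficient inequality, its homogeneous parts of positive degree have norm at most $1-|p(0)|^2$. Thus
$$\|p_{\rm sym}(rT)\|\le|p(0)|+\tfrac12(1-|p(0)|^2)\le1 .$$
Hence $R_d\le1/r$ for large $d$. As $\lambda<1$ is arbitrary, the proof is complete. $\square$

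## 4 Counterexamples

### 4.1 Two unitary matrices attain the order $\sqrt n$

**Example 4.1.** Let $N\ge1$ and $\tau:=N^{-1/2}$. Let $(e_s)$, $s\in\mathbb Z/4N\mathbb Z$, be the standard basis of $\mathbb C^{4N}$. Define unitaries by
$$T_2e_s:=e_{s+1},\qquad T_1e_s:=\begin{cases}e^{i\tau}e_{s+1}&\text{if }0\le s<N,\\ e_{s+1}&\text{otherwise,}\end{cases}$$
and take
$$\phi:=N^{-1/2}\sum_{-N<s\le0}e_s,\qquad\psi:=(2N)^{-1/2}\sum_{N<s\le3N}e_s .$$
If the word $x$ has length $m$ with $2N\le m<3N$, then
$$\langle\psi,T_x\phi\rangle=\frac1{\sqrt2\,N}\sum_{-N<s\le0}e^{i\tau k_s(x)},$$
where $k_s(x)$ counts the letters $1$ among $x_{1-s},\dots,x_{N-s}$.

Choose $x$ uniformly among the words of content $(a,m-a)$. Each $k_s$ is hypergeometric, with mean $Na/m$ and variance at most $N/4$. Since $\cos t\ge1-t^2/2$,
$$\operatorname{Re}\Big(e^{-i\tau Na/m}\langle\psi,T^{[(a,m-a)]}\phi\rangle\Big)\ge\frac7{8\sqrt2}>\frac12 .$$

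Consider the polynomial
$$p(z):=\sum_{m=2N}^{3N-1}\ \sum_{a=1}^{2N-1}\Big(1-\frac{|a-N|}N\Big)e^{-i\tau Na/m}z_1^az_2^{m-a}.$$
The moduli of its coefficients add up to $N^2$. Hence $\|p_{\rm sym}(T)\|\ge N^2/2$.

On the other hand,
$$|p(e^{i\theta})|\le\sum_{m=2N}^{3N-1}F_N(\theta_1-\theta_2-\tau N/m),$$
where the Fejér kernel satisfies $F_N(y)\le CN/(1+N^2y^2)$ for $|y|\le\pi$. The points $\tau N/m$ lie in $[0,1/2]$ and are at least $\tau/(9N)$ apart. An arc of length $1/N$ therefore contains at most $10\sqrt N$ of them, and so $\|p\|_\infty\le CN^{3/2}$.

We conclude that $M_2(3N)\ge c\sqrt N$. Since $M_2$ is non-decreasing and at least $1$, this proves the lower bound in Theorem 2.4(a). $\blacksquare$

### 4.2 Weyl operators attain the homogeneous bound

Let $W(z)$, $z\in\mathbb C$, be the unitary Weyl operators on $L^2(\mathbb R)$, and let $\Omega$ be the Gaussian vacuum. They satisfy
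$$W(z)W(z')=e^{i\operatorname{Im}(z\overline{z'})}W(z+z'),\qquad\langle\Omega,W(z)\Omega\rangle=e^{-|z|^2/2}.$$

**Example 4.2.** Since $H_d(n)\ge1$, we may assume $n\ge4$. Let $0<\gamma\le1$ be a parameter to be fixed below.

*Step 1: a closed spiral.* Put $r_t:=(\gamma\min(t,n-t))^{1/2}$ for $0\le t\le n$. Choose $Z_t\in\mathbb C$ with $|Z_t|=r_t$ so that, for $2\le t\le n-1$, the angle $\delta_t\in(0,\pi/2]$ from $Z_{t-1}$ to $Z_t$ satisfies
$$r_tr_{t-1}\sin\delta_t=\gamma .$$
This is possible because $r_tr_{t-1}\ge\gamma$. The increments $z_t:=Z_t-Z_{t-1}$, $1\le t\le n$, add up to zero. Moreover,
$$\operatorname{Im}(z_t\overline{Z_{t-1}})=\operatorname{Im}(z_t\overline{Z_t})=\gamma_t,\tag{4.1}$$
where $\gamma_1=\gamma_n=0$ and $\gamma_t=\gamma$ otherwise.

We have $|z_1|^2=|z_n|^2=\gamma$. For the other $t$, the inequality $1-\cos\delta_t\le\sin^2\delta_t$ gives
$$|z_t|^2\le(r_t-r_{t-1})^2+\frac{2\gamma^2}{r_tr_{t-1}}\le\frac{C\gamma}{\min(t,n+1-t)} .$$
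Hence $\mathcal E:=\sum_t|z_t|^2\le C\gamma\log n$.

*Step 2: a random product.* For $\epsilon\in\{0,1\}^n$ the Weyl relations give
$$f(\epsilon):=\langle\Omega,W(\epsilon_nz_n)\cdots W(\epsilon_1z_1)\Omega\rangle=\exp\Big(iQ(\epsilon)-\tfrac12\Big|\sum_t\epsilon_tz_t\Big|^2\Big),$$
where $Q(\epsilon):=\sum_{s<t}\epsilon_s\epsilon_t\operatorname{Im}(z_t\overline{z_s})$.

Let $\epsilon$ be uniform among the strings with $k$ ones. Put $\nu:=k/n$ and $y_t:=\epsilon_t-\nu$, so that $\sum y_t=0$ and $\sum\epsilon_tz_t=\sum y_tz_t$. By (4.1),
$$Q(\epsilon)=\nu^2\sum_t\gamma_t+2\nu\sum_ty_t\gamma_t+Q(y)=\kappa k^2-2\nu\gamma(y_1+y_n)+Q(y),$$
with $\kappa:=\gamma(n-2)/n^2$.

The $y_t$ are exchangeable, bounded by $1$, and have sum zero. Multiplying $\sum y_t=0$ by $y_1$, $y_1^2y_2$ and $y_1y_2y_3$ in turn, and taking expectations, we find
$$|\mathbb E\,y_1y_2|\le\frac Cn,\qquad|\mathbb E\,y_1^2y_2y_3|\le\frac Cn,\qquad|\mathbb E\,y_1y_2y_3y_4|\le\frac C{n^2}.$$
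Expanding the squares and using $(\sum|z_t|)^2\le n\mathcal E$, we obtain $\mathbb E|\sum y_tz_t|^2\le C\mathcal E$ and $\mathbb E\,Q(y)^2\le C\mathcal E^2$. Consequently
$$\mathbb E\,\big|f(\epsilon)-e^{i\kappa k^2}\big|\le4\gamma+C\mathcal E\le C_0\gamma\log n,\tag{4.2}$$
where $C_0\ge1$ is absolute. We now fix $\gamma:=(2DC_0\log n)^{-1}$.

*Step 3: the operators and the polynomial.* Work on $\mathbb C^n\otimes L^2(\mathbb R)^{\otimes D}$, with basis $e_1,\dots,e_n=e_0$ in the first factor. For $j<d$, let $W_j(z)$ act as $W(z)$ on the $j$-th copy of $L^2(\mathbb R)$. Put $W_d(z):=I$. Define unitaries by
$$T_j(e_{t-1}\otimes\xi):=e_t\otimes W_j(z_t)\xi,\qquad1\le t\le n,$$
and let $\phi:=e_0\otimes\Omega^{\otimes D}$.

For a word $x$ of length $n$ we have $\langle\phi,T_x\phi\rangle=\prod_{j<d}f(\epsilon^{(j)})$, where $\epsilon^{(j)}$ marks the positions of the letter $j$. If $x$ is uniform among the words of content $\alpha$, then $\epsilon^{(j)}$ is uniform among the strings with $\alpha_j$ ones. Since $|f|\le1$, (4.2) gives
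$$\Big|\langle\phi,T^{[\alpha]}\phi\rangle-e^{i\kappa(\alpha_1^2+\dots+\alpha_D^2)}\Big|\le\frac12,\qquad|\alpha|=n .$$

Let
$$p(z):=\sum_{\substack{|\alpha|=n\\ \alpha_1,\dots,\alpha_D\le n/d}}e^{-i\kappa(\alpha_1^2+\dots+\alpha_D^2)}z^\alpha .$$
Then $\|p_{\rm sym}(T)\|\ge\frac12(n/d)^D$. On the torus, $|p|$ is a product of $D$ quadratic exponential sums. Van der Corput's second derivative estimate [8, Theorem 2.2] bounds each of them:
$$\sup_y\Big|\sum_{0\le k\le n/d}e^{i(yk-\kappa k^2)}\Big|\le C\big(n\kappa^{1/2}+\kappa^{-1/2}\big)\le C(n/\gamma)^{1/2}.$$
Therefore $H_d(n)\gtrsim(\gamma n)^{D/2}\asymp(n/\log n)^{D/2}$. This proves the lower bounds in Theorem 2.4(b) and (c). $\blacksquare$

### 4.3 Random matrices force a large radius

**Example 4.3.** Let $t_1,\dots,t_d$ be $d\times d$ matrices whose $d^3$ entries are independent uniform signs. Put
$$|t|:=\sup\Big\{\Big\|\sum_jz_jt_j\Big\|:\ z\in\mathbb C^d,\ \|z\|_2\le1\Big\}.$$
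This is the norm of a complex trilinear form, and it is at most $8$ times the corresponding real norm. The real norm is at most $4$ times the maximum over triples taken from a $\frac14$-net of the real unit sphere, which can be chosen with at most $9^d$ points. Khintchine's inequality thus gives $\mathbb E|t|^{2d}\le32^{2d}9^{3d}(2d)^d$. By Hölder's inequality,
$$\mathbb E|t|^{2k}\le(Cd)^k,\qquad1\le k\le d.\tag{4.3}$$

The matrices $T_j:=t_j/|t|$ are contractions. Let $e$ be the first basis vector and put
$$p(z):=\Big\langle e,\Big(\sum_jz_jT_j\Big)^ke\Big\rangle,\qquad\text{so that}\quad\|p\|_\infty\le d^{k/2}.$$
The coefficients of $p$ are $|t|^{-k}X_\alpha$, where $X_\alpha$ is the sum of $\langle e,t_xe\rangle$ over the words of content $\alpha$. Hence
$$\langle e,p_{\rm sym}(T)e\rangle=|t|^{-2k}\sum_{|\alpha|=k}\frac{\alpha!}{k!}X_\alpha^2\ge\frac{|t|^{-2k}}{k!}\sum_{|\alpha|=k}X_\alpha^2 .$$

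Each $X_\alpha$ is a sum of $(k!/\alpha!)\,d^{k-1}$ monomials in the signs, all with coefficient $+1$. Every product of two such monomials has non-negative expectation, and every square equals $1$. Thus $\mathbb E\sum_\alpha X_\alpha^2\ge d^{2k-1}$.

Comparing with (4.3), we find a choice of signs for which $\sum_\alpha X_\alpha^2\ge|t|^{2k}d^{k-1}C^{-k}$. It follows that
$$H_d(k)\ge\frac{d^{(k-2)/2}}{C^k\,k!},\qquad1\le k\le d .$$
Taking $k=\lceil\log d\rceil$ in (3.1) gives $R_d\ge c\sqrt d/\log d$. $\blacksquare$

## 5 Interpretation of the logarithm

This section is heuristic and is not used in any proof.

The vector $S(v,\theta)^n\phi$ is a sum over random words with letter frequencies $v$, which the operators read one letter at a time. For $H_d(n)$ to be large, this vector must keep a substantial norm along a graph $\theta=\theta(v)$ whose image is large. After $m$ letters, however, the word determines $v$ only up to $m^{-1/2}$.

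If the graph has slope $\gamma$, following it costs a fraction of order $\gamma/m$ of the squared norm at step $m$. The total cost $\gamma\log n$ limits the slope to $1/\log n$. In Example 4.2 this cost is the energy $\mathcal E$ of a spiral that sweeps out area at a constant rate. Example 4.1 avoids it by letting the length of the word vary and using a single scale.

## 6 Summary

The symmetrized calculus of $d\ge2$ contractions is not bounded by any multiple of the supremum norm on the polydisc. This answers Question 2 of [13]. We determined the exact order of growth in the degree for the bidisc, and for homogeneous polynomials in any number of variables. We also showed that the reciprocal of the Bohr radius is not the answer to Question 1, for $d=2$ and for all large $d$.

Two gaps remain. For $d\ge3$, our bounds for $M_d(n)$ differ by a factor of order $(\log n)^{(d-1)/2}$. We have not determined $R_d$ exactly for any $d\ge2$, and our bounds for it differ by a factor of order $\sqrt{\log d}$.

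## A Proofs of the two lemmas

**Proof of Lemma 2.2.** Part (a) follows from (2.1) by integrating first in $\theta$ and then in $v$.

For (b), put
$$E(k,l):=2^{-k-l}\binom{k+l}k,\qquad b(k):=\frac1{E(k,k)}=\frac{k!}{(1/2)_k},\qquad\Gamma(k,l):=b(k)b(l)E(k,l).$$
By (2.2), for $|\alpha|=|\beta|=n$,
$$\int w_v(\alpha)w_v(\beta)\,dv=\omega\prod_jE(\alpha_j,\beta_j),\qquad\omega:=\frac{4^nn!^2}{(d)_{2n}}\asymp n^{1/2-D}.$$
In particular $\lambda(\alpha)=\omega/\prod_jb(\alpha_j)$. Therefore
$$\int|q_v(\theta)|^2dv=\omega^{-1}\sum_{\alpha,\beta}c_\alpha\overline{c_\beta}\,e^{i(\alpha-\beta)\cdot\theta}\prod_{j=1}^d\Gamma(\alpha_j,\beta_j).\tag{A.1}$$

We claim that every polynomial $P=\sum P_{kl}z^kw^l$ of total degree at most $2n$ satisfies
$$\Big|\sum_{k,l}\Gamma(k,l)P_{kl}\Big|\le C\sqrt n\,\|P\|_\infty .\tag{A.2}$$
Assume this for the moment. By the Hahn–Banach theorem, the numbers $\Gamma(k,l)$ with $k+l\le2n$ are the moments of a measure on $\mathbb T^2$ of total variation at most $C\sqrt n$. The sum in (A.1) is the integral of $p(e^{i\theta}z)\,\overline{p(e^{i\theta}\bar w)}$ against the $d$-fold product of this measure. Hence (A.1) is $O(n^{D-1/2}n^{d/2}\|p\|_\infty^2)$, which is (b).

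To prove (A.2) we need two observations. First, let $h=\sum h_kz^k$ have degree at most $N$. The Beta integral gives
$$\sum_kb(k)h_kz^k=h(0)+\int_0^1z\,h'(tz)\,(1-t)^{-1/2}dt .$$
The inequalities of Bernstein and Cauchy give $|h'(tz)|\le\min(N,(1-t)^{-1})\|h\|_\infty$ for $|z|\le1$. So the multiplier $b$ has norm at most $5\sqrt N$ on such polynomials.

Second, suppose that all monomials of $P$ have total degree at least $N/2$. With $\sigma:=(\bar z+\bar w)/2$, the Schwarz lemma gives
$$\Big|\sum E(k,l)P_{kl}\Big|=\Big|\int_{\mathbb T^2}P(\sigma z,\sigma w)\Big|\le\|P\|_\infty\int_{\mathbb T^2}|\sigma|^{N/2}\le CN^{-1/2}\|P\|_\infty .$$

Now decompose a general $P$ by total degree, using de la Vallée Poussin kernels:
$$P=P(0)+\sum_NP_N,\qquad N=1,2,4,\dots,\quad N\le4n .$$
Here $P_N$ contains only degrees between $N/2$ and $2N$, and $\|P_N\|_\infty\le C\|P\|_\infty$. Apply the first observation in each variable, and then the second. The contribution of $P_N$ to (A.2) is at most $CN\cdot N^{-1/2}\|P\|_\infty$. Summing over $N$ proves the claim. $\square$

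**Proof of Lemma 2.3.** (a) By (2.1) and Plancherel's theorem, the integral for either $S$ or $S^*$ is at most
$$\sum_{|\alpha|=m}w_v(\alpha)^2=\int\Big|\sum_jv_je^{i\theta_j}\Big|^{2m}d\theta .$$
Since $v_d\ge1/d$,
$$\Big|\sum_jv_je^{i\theta_j}\Big|^2=1-\sum_{i<j}v_iv_j|e^{i\theta_i}-e^{i\theta_j}|^2\le\exp\Big(-\frac1d\sum_{j<d}v_j|e^{i\theta_j}-e^{i\theta_d}|^2\Big).$$
Integrating the $m$-th power gives (a).

(b) By continuity and monotone convergence, it suffices to bound the supremum over a finite subset of $B_\eta$. It is therefore enough to fix an arbitrary measurable map $v(\theta)\in B_\eta$ with finitely many values and to estimate
$$\mu_m:=\|\xi_m\|_2^2,\qquad\xi_m(\theta):=S(v(\theta),\theta)^m\phi .$$
Here $\|\cdot\|_2$ is the norm of vector-valued $L^2(d\theta)$. The sequence $\mu_m$ is non-increasing and $\mu_0=1$. Put $\ell_m:=\mu_m-\mu_{m+1}$.

*Step 1: the loss of norm.* Let $Y_j:=e^{-i\theta_j}T_j$. For every vector $\xi$ and every $j<d$,
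$$\|\xi\|^2-\|S\xi\|^2=\sum_{i,k}v_iv_k\big(\|\xi\|^2-\operatorname{Re}\langle Y_i\xi,Y_k\xi\rangle\big)\ge v_jv_d\big(2\|\xi\|^2-2\operatorname{Re}\langle Y_d\xi,Y_j\xi\rangle\big).$$
The last bracket dominates both $\|(Y_j-Y_d)\xi\|^2$ and $\|(I-Y_d^*Y_j)\xi\|^2$. Since $v_jv_d\ge\eta_j/(2d)$,
$$\|(Y_j-Y_d)\xi_m\|_2^2\le\frac{2d\,\ell_m}{\eta_j},\qquad\|(I-Y_d^*Y_j)\xi_m\|_2^2\le\frac{2d\,\ell_m}{\eta_j}.\tag{A.3}$$

*Step 2: a Nash-type inequality.* Fix $m$ and $\varepsilon>0$ with $m\varepsilon\eta_j\ge1$ for all $j<d$. Put
$$N_j:=\lceil(m\eta_j/\varepsilon)^{1/2}\rceil,\qquad J_j:=\lceil(m\eta_j\varepsilon)^{1/2}\rceil,$$
so that $J_j/N_j\le2\varepsilon$. Define the contractions
$$\Pi_j(\theta):=\frac1{N_j}\sum_{l=0}^{N_j-1}(Y_d^*Y_j)^l,\qquad\Pi:=\Pi_1\cdots\Pi_D .$$
Telescoping gives $\|(I-\Pi)\xi\|\le\sum_j(N_j-1)\|(I-Y_d^*Y_j)\xi\|$. By (A.3),
$$\|(I-\Pi)\xi_m\|_2\lesssim(m\ell_m/\varepsilon)^{1/2}.\tag{A.4}$$

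Let $\chi$ be a fixed vector of norm at most $1$. Then $\Pi(\theta)\chi$ is a trigonometric polynomial with $\prod N_j$ distinct frequencies, whose coefficients have norm at most $1/\prod N_j$. Hence $\|\Pi\chi\|_2^2\le1/\prod N_j$. By (2.1) and Minkowski's inequality, for every fixed $u\in\Delta$,
$$\|\Pi\,S(u,\cdot)^m\phi\|_2^2\le\prod_{j<d}N_j^{-1}.$$

Divide each interval $(\eta_j/2,\eta_j]$ into $J_j$ equal parts. This partitions $B_\eta$ into at most $\prod J_j$ cells. Choose a point in each non-empty cell, and let $u(\theta)$ be the point chosen in the cell of $v(\theta)$. Put $\zeta(\theta):=S(u(\theta),\theta)^m\phi$. Summing the previous bound over the cells gives
$$\|\Pi\zeta\|_2^2\le\prod_{j<d}J_j/N_j\le(2\varepsilon)^D.\tag{A.5}$$

Suppressing $\theta$, we have
$$\xi_m-\zeta=\sum_{l<m}S(u)^{m-1-l}\big(S(v)-S(u)\big)\xi_l,\qquad S(v)-S(u)=\sum_{j<d}(v_j-u_j)(Y_j-Y_d).$$
Also $|v_j-u_j|\le(\eta_j/(m\varepsilon))^{1/2}$. Therefore (A.3) yields
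$$\|\xi_m-\zeta\|_2\lesssim(m\varepsilon)^{-1/2}\sum_{l<m}\ell_l^{1/2}.\tag{A.6}$$
Write $\xi_m=(I-\Pi)\xi_m+\Pi(\xi_m-\zeta)+\Pi\zeta$. Combining (A.4)–(A.6), we obtain
$$\mu_m\le\frac{C_1}\varepsilon\Big(m\ell_m+\frac1m\Big(\sum_{l<m}\ell_l^{1/2}\Big)^2\Big)+C_1\varepsilon^D,\tag{A.7}$$
with $C_1\ge1$ depending only on $d$.

*Step 3: iteration.* Let $a\ge m_0$ and $L\ge2$ be integers, and let $\varepsilon\ge1/L$. Then (A.7) applies for $aL\le m<aL^2$. We divide it by $m$ and sum over this range. In that range
$$\sum\frac1m\ge\log L,\qquad\mu_m\ge\mu_{aL^2},\qquad\sum\ell_m\le\mu_a .$$
Furthermore $\sum_{l<a}\ell_l^{1/2}\le a^{1/2}$. Hardy's inequality, applied to the terms with $l\ge a$, then gives
$$\sum_{m\ge aL}\frac1{m^2}\Big(\sum_{l<m}\ell_l^{1/2}\Big)^2\le\frac4L+8\sum_{l\ge a}\ell_l\le\frac4L+8\mu_a .$$
Consequently
$$\mu_{aL^2}\le\frac{9C_1(\mu_a+1/L)}{\varepsilon\log L}+C_1\varepsilon^D .$$
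The choice $\varepsilon:=9C_12^{D+1}/\log L$ is admissible, and leads to
$$\mu_{aL^2}\le2^{-D-1}\mu_a+C(\log L)^{-D}.$$

Apply this with $L=2^{2^k}$ and $a=m_k:=m_02^{2^{k+1}-2}$, so that $aL^2=m_{k+1}$. We get
$$\mu_{m_{k+1}}\le2^{-D-1}\mu_{m_k}+C2^{-kD},$$
and induction gives $\mu_{m_k}\lesssim2^{-kD}$. Finally, if $m_k\le m<m_{k+1}$, then $\mu_m\le\mu_{m_k}$ and $\log(2m/m_0)\le2^{k+2}$. This proves (b). $\square$

## References

[1] R. F. V. Anderson, *The Weyl functional calculus*, J. Funct. Anal. 4 (1969), 240–267.

[2] T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) 24 (1963), 88–90.

[3] F. Bayart, D. Pellegrino, J. B. Seoane-Sepúlveda, *The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$*, Adv. Math. 264 (2014), 726–746.

[4] J. Briët, T. Vidick, *Explicit lower and upper bounds on the entangled value of multiplayer XOR games*, Comm. Math. Phys. 321 (2013), 181–207.

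[5] H. Bohr, *A theorem concerning power series*, Proc. London Math. Soc. (2) 13 (1914), 1–5.

[6] P. G. Dixon, *The von Neumann inequality for polynomials of degree greater than two*, J. London Math. Soc. (2) 14 (1976), 369–375.

[7] N. Drago, S. Mazzucchi, V. Moretti, *An operational construction of the sum of two non-commuting observables in quantum theory and related constructions*, Lett. Math. Phys. 110 (2020).

[8] S. W. Graham, G. Kolesnik, *Van der Corput's Method of Exponential Sums*, Cambridge University Press, 1991.

[9] M. Hartz, *On von Neumann's inequality on the polydisc*, Math. Ann. 391 (2025), 5235–5264.

[10] G. Knese, *Three radii associated to Schur functions on the polydisk*, arXiv:2410.21693.

[11] E. Landau, *Abschätzung der Koeffizientensumme einer Potenzreihe*, Arch. Math. Phys. 21 (1913).

[12] J. E. McCarthy, M. Putinar, *Positivity aspects of the Fantappiè transform*, J. Anal. Math. 97 (2005), 57–82.

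[13] J. E. McCarthy, R. M. Timoney, *Polynomial inequalities for non-commuting operators*, Electron. J. Linear Algebra 20 (2010); arXiv:1004.2157.

[14] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[15] N. Th. Varopoulos, *On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory*, J. Funct. Anal. 16 (1974), 83–100.

[16] J. von Neumann, *Eine Spektraltheorie für allgemeine Operatoren eines unitären Raumes*, Math. Nachr. 4 (1951), 258–281.

[17] *Von Neumann inequality cannot hold up to a universal constant for commuting triples*, preprint (2026), arXiv:2612.33651.
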